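\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand\bbR{\mathbb{R}}
\newcommand\bbC{\mathbb{C}}
\newcommand\cB{\mathcal{B}}
\newcommand\apschur{\mathrm{AP}_{p,\mathrm{cb}}^{\mathrm{Schur}}}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\Sp{Sp}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\id{id}
\DeclareMathOperator\diag{diag}
\DeclareMathOperator\Lip{Lip}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem*{introA}{Theorem \ref{thm:group}}
\newtheorem*{introB}{Theorem \ref{thm:lattice}}

\title[Noncommutative $L^p$-spaces of higher rank lattices]{A short proof that noncommutative $L^p$-spaces of higher rank lattices fail the operator space approximation property}
\author{Claude}
\date{Autonomous unpublished manuscript}

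\begin{document}

\begin{abstract}
In 2012, de Laat proved that for $p \in [1,\frac{12}{11}) \cup (12,\infty]$ the group $\Sp(2,\bbR)$ fails the property $\apschur$ of Lafforgue and de la Salle. He deduced that $L^p(L(\Gamma))$ fails the operator space approximation property whenever $\Gamma$ is a lattice in a connected simple Lie group with finite center and real rank at least two. We give a short proof of both results, based on Plancherel's theorem on the real line and one commutation relation between root subgroups. The proof treats all simple Lie groups of higher rank at once, without spherical functions, the $KAK$ decomposition or a reduction to $\SL(3,\bbR)$ and $\Sp(2,\bbR)$. It needs no assumption on the center, and it gives the larger range $p \in [1,\frac43) \cup (4,\infty]$.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:introduction}
Let $\Gamma$ be a countable group, $L(\Gamma)$ its von Neumann algebra and $\tau$ the canonical trace. Completing $L(\Gamma)$ in the norm $\tau(|x|^p)^{1/p}$, where $1 \leq p < \infty$, gives the noncommutative $L^p$-space $L^p(L(\Gamma))$. By convention, $L^\infty(L(\Gamma))=L(\Gamma)$. These spaces carry a natural operator space structure \cite{pisier}.

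An operator space $E$ has the operator space approximation property (OAP) if there are bounded finite-rank maps $T_\nu$ on $E$ such that the net $\id \otimes T_\nu$ tends to the identity pointwise on $\mathcal{K}(\ell^2) \otimes_{\min} E$. The completely bounded approximation property (CBAP) asks for finite-rank maps that tend to the identity pointwise on $E$ and have uniformly bounded completely bounded norms. It implies the OAP.

We are interested in lattices, i.e., discrete subgroups of finite covolume, in connected Lie groups with simple Lie algebra. Junge and Ruan \cite{jungeruan} showed that $L^p(L(\Gamma))$ has the OAP for $1<p<\infty$ as soon as $\Gamma$ has the approximation property (AP) of Haagerup and Kraus \cite{haagerupkraus}. This covers lattices in real rank one. In the other direction, Lafforgue and de la Salle \cite{ldls} disproved the OAP for lattices in $\SL(n,\bbR)$, with $n \geq 3$ and $p \notin [\frac43,4]$. Their obstruction is the failure of a property of the ambient group, called $\apschur$ (see Section \ref{subsec:apschur}). Building on his work with Haagerup \cite{hdl1}, de Laat \cite{delaat} obtained the same obstruction for $\Sp(2,\bbR)$ and $p \notin [\frac{12}{11},12]$, and from there for all simple groups of higher rank with finite center. The assumption on the center was removed in \cite{hdl2}, and the range was enlarged to $p \notin [\frac{10}{9},10]$ in \cite{dldls1}. Over nonarchimedean fields, Liao \cite{liao} reached $p \notin [\frac43,4]$ for the symplectic group. He remarked that the real case is unlikely to be different, but that the existing arguments do not give this.

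We prove the following two results, which contain the main results of \cite{delaat} (Theorems 3.1 and 4.3 there).
\begin{introA}
Let $G$ be a connected simple Lie group of real rank at least two, for instance $\Sp(2,\bbR)$. Then $G$ fails the $\apschur$ for every $p \in [1,\frac43) \cup (4,\infty]$.
\end{introA}
\begin{introB}
Let $\Gamma$ be a lattice in a connected simple Lie group of real rank at least two. Then $L^p(L(\Gamma))$ has neither the OAP nor the CBAP for any $p \in [1,\frac43) \cup (4,\infty]$.
\end{introB}

The proof in \cite{delaat} expands bi-invariant multipliers in the spherical functions of two compact Gelfand pairs and applies the inequality of Haagerup and Schlichtkrull for Jacobi polynomials \cite{hs}. It then computes double cosets and chains the resulting estimates along a path in the Weyl chamber. The general case also requires the theorem for $\SL(3,\bbR)$ and a reduction to closed subgroups of rank two. We replace all of these steps by two short lemmas.

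Instead of making a multiplier $\varphi$ bi-invariant, we make it Lipschitz. We fix one element $d$ of $G$ and ask for which $h \in G$ the difference $\varphi(d^nh)-\varphi(d^n)$ is exponentially small, uniformly in $\varphi$. The set of such $h$ is closed under products. It contains the root subgroups of two negative roots $-\alpha_1,-\alpha_2$, because $d$ contracts them. A commutator argument shows that it also contains those of $\alpha_1,\alpha_2$. Hence it contains $d$, and $\varphi(d^n)$ converges at a uniform rate. This prevents multipliers vanishing at infinity from approximating $1$.

Several of the ideas come from earlier work. Deriving uniform convergence at infinity from a H\"older estimate is the strategy of Lafforgue \cite{lafforgue} and of \cite{ldls}. Our H\"older estimate, Lemma \ref{lem:hoelder}, is an averaged real analogue of the nonarchimedean point--line estimate \cite[Lemma 4.9]{ldls}, on which \cite{liao} is also based. Related real kernels occur in \cite{yao} and \cite{lailiu}. The use of contracted subgroups is Mautner's \cite{mautner}. Averaging over two root subgroups to gain almost invariance under their commutator is central to the work of Oppenheim \cite{oppenheim}, of de Laat and de la Salle \cite{dldls2}, and of de Laat \cite{delaat2}. Those papers compare long products of averages through a sequence of moves adapted to the root system. Our contribution is to combine the commutator estimate with Mautner's argument, so that neither such moves nor a path in the Weyl chamber is needed.

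Section \ref{sec:preliminaries} collects definitions, basic facts on roots, and the results we take from \cite{ldls}, all of which hold for general groups. Theorem \ref{thm:group} is proved in Section \ref{sec:group} and Theorem \ref{thm:lattice} in Section \ref{sec:lattice}.

\section{Preliminaries} \label{sec:preliminaries}
\subsection{Schur multipliers on locally compact groups} \label{subsec:multipliers}
For a matrix or an operator $T$, we write $\|T\|_p$ for the Schatten $p$-norm, so that $\|T\|_\infty$ is the operator norm. Let $G$ be a second countable locally compact group and $\varphi \colon G \to \bbC$ a bounded continuous function. We denote by $\|\varphi\|_{M_p}$ the least $C \in [0,\infty]$ such that
\[
  \big\|[\varphi(g_ih_j)A_{ij}]_{i,j}\big\|_p \leq C\|A\|_p
\]
for all $r \geq 1$, all $A \in M_r(\bbC)$ and all $g_1,\dots,g_r,h_1,\dots,h_r \in G$, with repetitions allowed. This norm dominates $\sup|\varphi|$ and is invariant under left and right translations. It does not increase when translates are averaged against a probability measure. By duality, $\|\varphi\|_{M_p}=\|\varphi\|_{M_q}$ if $\frac1p+\frac1q=1$.

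Put $\check\varphi(g,h)=\varphi(g^{-1}h)$. Multiplying integral kernels by $\check\varphi$ defines a Schur multiplier on the Schatten class $S^p(L^2(G))$, whose completely bounded norm is written $\|\check\varphi\|_{cbMS^p(L^2(G))}$. By \cite[Theorem 1.19]{ldls}, this is the supremum, over finite sets $S \subset G$ and $r \geq 1$, of the norm of the Schur multiplier with symbol $((g,i),(h,j)) \mapsto \check\varphi(g,h)$ on $S^p(\ell^2(S \times \{1,\dots,r\}))$. Placing $A_{ij}$ in row $(g_i^{-1},i)$ and column $(h_j,j)$, with zeros elsewhere, we find
\begin{equation} \label{eq:cb}
  \|\varphi\|_{M_p} \leq \|\check\varphi\|_{cbMS^p(L^2(G))}.
\end{equation}

\subsection{Root vectors in simple Lie groups} \label{subsec:roots}
Let $G$ be a connected simple Lie group of real rank at least two, with Lie algebra $\mathfrak g$. We use the following standard facts (see \cite[Chapter VI]{knapp}). Fix a Cartan subspace $\mathfrak a$ and a set of positive restricted roots. The sum $\mathfrak n$ of the positive root spaces is a nilpotent subalgebra. The restricted root system is irreducible of rank at least two, so there are two distinct simple roots $\alpha_1,\alpha_2$ that are not orthogonal. Choose $\mathfrak{sl}_2$-triples
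\[
  E_i \in \mathfrak g_{\alpha_i}, \qquad F_i \in \mathfrak g_{-\alpha_i}, \qquad H_i=[E_i,F_i] \in \mathfrak a \qquad (i=1,2),
\]
where $H_i$ is the coroot of $\alpha_i$. The difference of two simple roots is never a root. Thus
\begin{equation} \label{eq:roots}
  [F_j,E_i]=0 \quad\text{and}\quad \alpha_i(H_j) \neq 0 \qquad \text{for } i \neq j.
\end{equation}
Since the Cartan matrix $[\alpha_i(H_j)]$ is invertible, some $H=t_1H_1+t_2H_2$ satisfies $\alpha_1(H)=\alpha_2(H)=1$. We put
\[
  d=\exp H.
\]
Then $\Ad(d^n)E_i=e^nE_i$ and $\Ad(d^n)F_i=e^{-n}F_i$. In particular, $d^n$ leaves every compact subset of $G$ as $n \to \infty$.

For the group $\Sp(2,\bbR)$ of real $4 \times 4$ matrices preserving the form $\left(\begin{smallmatrix} 0 & I_2 \\ -I_2 & 0 \end{smallmatrix}\right)$, one can take, in terms of matrix units,
\[
  E_1=e_{12}-e_{43}, \qquad E_2=e_{24}, \qquad F_i=E_i^t, \qquad H=\tfrac12\diag(3,1,-3,-1).
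\]

\subsection{The property $\apschur$} \label{subsec:apschur}
The Fourier algebra $A(G)$ is the space of matrix coefficients of the left regular representation. Its elements are continuous and vanish at infinity.
\begin{dfn}[{\cite[Definition 2.2]{ldls}}]
A second countable locally compact group $G$ has the $\apschur$ if some net $(\varphi_\nu)$ in $A(G)$ tends to $1$ uniformly on compact sets and satisfies $\sup_\nu \|\check\varphi_\nu\|_{cbMS^p(L^2(G))}<\infty$.
\end{dfn}
The link with noncommutative $L^p$-spaces is the following result of Lafforgue and de la Salle.
\begin{thm}[{\cite[Theorem 2.5, Corollaries 3.12 and 3.13]{ldls}}] \label{thm:transfer}
Let $1<p<\infty$, and let $\Gamma$ be a lattice in a second countable locally compact group $G$. If $L^p(L(\Gamma))$ has the OAP, or if $\Gamma$ has the AP, then $\Gamma$ has the $\apschur$, and so does $G$.
\end{thm}

\section{The group $\Sp(2,\bbR)$ and other groups of higher rank} \label{sec:group}
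\begin{thm} \label{thm:group}
Let $G$ be a connected simple Lie group of real rank at least two, for instance $\Sp(2,\bbR)$. Then $G$ fails the $\apschur$ for every $p \in [1,\frac43) \cup (4,\infty]$.
\end{thm}
We will only use the norm $\|\cdot\|_{M_p}$, which is the same for conjugate exponents. So we fix $p \in (4,\infty]$ and put
\[
  \theta=\frac12-\frac2p>0.
\]
We keep the notation of Section \ref{subsec:roots} and fix a norm $|\cdot|$ on $\mathfrak g$. Let $\Lip(\varphi)$ be the least $L \in [0,\infty]$ such that
\[
  |\varphi(\exp(V)\,g\exp(W))-\varphi(g)| \leq L(|V|+|W|) \qquad (g \in G,\ V,W \in \mathfrak g).
\]
Let $\cB$ be the space of bounded continuous functions on $G$ for which
\[
  \|\varphi\|_{\cB}=\|\varphi\|_{M_p}+\Lip(\varphi)
\]
is finite. Since $\exp(W)h=h\exp(\Ad(h^{-1})W)$, right translations are bounded on $\cB$:
\begin{equation} \label{eq:translate}
  \|\varphi(\,\cdot\,h)\|_{\cB} \leq \max\{1,\|\Ad(h^{-1})\|\}\,\|\varphi\|_{\cB}.
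\end{equation}
The theorem is a consequence of the following asymptotic behaviour.
\begin{prp} \label{prp:limit}
There are $C,c>0$ such that for every $\varphi \in \cB$, the sequence $\varphi(d^n)$ has a limit $\varphi_\infty$, and
\[
  |\varphi(d^n)-\varphi_\infty| \leq Ce^{-cn}\|\varphi\|_{\cB} \qquad (n \geq 0).
\]
\end{prp}
\begin{proof}[Proof of Theorem \ref{thm:group}, assuming Proposition \ref{prp:limit}]
Fix $f \in C_c^\infty(G)$ with $f \geq 0$ and $\int f=1$. For $\varphi \in C_0(G)$, put
\[
  \tilde\varphi(g)=\int_G\int_G f(h)f(h')\varphi(hgh')\,dh\,dh'.
\]
Then $\tilde\varphi \in C_0(G)$ and $\|\tilde\varphi\|_{M_p} \leq \|\varphi\|_{M_p}$. As $G$ is unimodular, a change of variables bounds $|\tilde\varphi(\exp(V)g\exp(W))-\tilde\varphi(g)|$ by
\[
  \big(\|f(\,\cdot\,\exp(-V))-f\|_{L^1}+\|f(\exp(-W)\,\cdot\,)-f\|_{L^1}\big)\sup|\varphi|.
\]
This is at most $C_f(|V|+|W|)\sup|\varphi|$, where $C_f$ depends only on the $L^1$-norms of the first derivatives of $f$. Hence $\|\tilde\varphi\|_{\cB} \leq (1+C_f)\|\varphi\|_{M_p}$.

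Suppose that a net $(\varphi_\nu)$ witnesses the $\apschur$. By \eqref{eq:cb}, the net $(\tilde\varphi_\nu)$ is bounded in $\cB$. Moreover, $\lim_n \tilde\varphi_\nu(d^n)=0$ for each $\nu$. Proposition \ref{prp:limit} therefore gives an $n$ such that $|\tilde\varphi_\nu(d^n)| \leq \frac12$ for all $\nu$. But $\lim_\nu \tilde\varphi_\nu(d^n)=1$, since $\varphi_\nu \to 1$ uniformly on compact sets.
\end{proof}

The proof of Proposition \ref{prp:limit} needs one analytic estimate. It concerns the relation $y=ax+b+t$ between points $(x,y)$ and lines $(a,b)$ in the plane, and it does not use the structure of $G$.
\begin{lem} \label{lem:hoelder}
Let $u,v \colon \bbR^2 \to G$ be continuous maps, let $\varphi$ be a continuous function on $G$ with $\|\varphi\|_{M_p}<\infty$, and put
\[
  \Phi(t)=\int_{[0,1]^3} \varphi\big(u(a,b)\,v(x,ax+b+t)\big)\,da\,db\,dx.
\]
Then $|\Phi(t)-\Phi(0)| \leq C_p\,t^\theta\|\varphi\|_{M_p}$ for $0<t \leq 1$, where $C_p=6\sqrt\pi/(1-2^{-\theta})$.
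\end{lem}
\begin{proof}
Let $\Omega=[0,1] \times [0,3]$. If $T$ is the operator on $L^2(\Omega)$ with a bounded kernel $k$, then
\begin{equation} \label{eq:test}
  \Big|\int_{\Omega \times \Omega} \varphi(u(\xi)v(\eta))\,k(\xi,\eta)\,d\xi\,d\eta\Big| \leq 3\|\varphi\|_{M_p}\|T\|_p.
\end{equation}
Indeed, cut $\Omega$ into $r$ equal squares $Q_i$ with centers $\xi_i$. The matrix $A_{ij}=\frac r3\int_{Q_i \times Q_j}k$ is a compression of $T$, so $\|A\|_p \leq \|T\|_p$. The sum of the entries of an $r \times r$ matrix is bounded in modulus by $r$ times its operator norm. Hence $\frac3r\sum_{i,j}\varphi(u(\xi_i)v(\xi_j))A_{ij}$ is bounded in modulus by the right-hand side of \eqref{eq:test}. By uniform continuity, these sums tend to the integral as $r \to \infty$.

Let $I \subset [0,1]$ be an interval of length $\delta$, let $I'$ be either of its halves, and put $\psi=\delta^{-1}(1_{I'}-1_{I \setminus I'})$. We take
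\[
  k((a,b),(x,y))=1_{[0,1]}(b)\,\psi(y-ax-b).
\]
The integral in \eqref{eq:test} then equals $\int\psi\Phi=\Phi_{I'}-\Phi_I$, where $\Phi_J$ denotes the mean of $\Phi$ over $J$. Also, $\|T\|_2=\|\psi\|_{L^2}=\delta^{-1/2}$.

To bound $\|T\|_\infty$, let $f \in L^2(\Omega)$, and put $g(a,b)=\int_\Omega \psi(y-ax-b)f(x,y)\,dx\,dy$ for $(a,b) \in \bbR^2$, so that $Tf=1_{[0,1]^2}\,g$. Extend $f$ by zero and take Fourier transforms in the second variable, with the convention $\hat\psi(\omega)=\int\psi(t)e^{-2\pi i\omega t}dt$. This gives
\[
  \hat g(a,\omega)=\hat\psi(-\omega)\int_{\bbR} e^{2\pi i\omega ax}\hat f(x,\omega)\,dx.
\]
Since $\|\psi\|_{L^1}=1$ and $\int\psi=0$, we have $|\hat\psi(\omega)| \leq \min\{1,\pi\delta|\omega|\} \leq \sqrt{\pi\delta|\omega|}$. By Plancherel's theorem, for $\omega \neq 0$,
\[
  \int_{\bbR}|\hat g(a,\omega)|^2\,da=\frac{|\hat\psi(-\omega)|^2}{|\omega|}\int_{\bbR}|\hat f(x,\omega)|^2\,dx \leq \pi\delta\int_{\bbR}|\hat f(x,\omega)|^2\,dx.
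\]
Integrating over $\omega$ yields $\|T\|_\infty \leq \sqrt{\pi\delta}$. Therefore $\|T\|_p \leq \|T\|_\infty^{1-2/p}\|T\|_2^{2/p} \leq \sqrt\pi\,\delta^\theta$, and \eqref{eq:test} gives
\[
  |\Phi_{I'}-\Phi_I| \leq 3\sqrt\pi\,\delta^\theta\|\varphi\|_{M_p}.
\]
Start from $I=[0,t]$ and pass repeatedly to the left half, or repeatedly to the right half. As $\Phi$ is continuous, both $\Phi(0)$ and $\Phi(t)$ lie within $3\sqrt\pi\,\|\varphi\|_{M_p}\sum_{j \geq 0}(2^{-j}t)^\theta$ of $\Phi_{[0,t]}$.
\end{proof}

Call an element $h \in G$ \emph{negligible} if there are $C,c>0$ such that
\[
  |\varphi(d^nh)-\varphi(d^n)| \leq Ce^{-cn}\|\varphi\|_{\cB} \qquad \text{for all } \varphi \in \cB \text{ and } n \geq 0.
\]
Our aim is to show that $d$ is negligible.
\begin{lem} \label{lem:negligible}
Let $Y \in \mathfrak g$ satisfy $[H,Y]=-Y$.
\begin{enumerate}
  \item[(i)] A product of negligible elements is negligible.
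  \item[(ii)] The element $\exp Y$ is negligible.
  \item[(iii)] If $X,Z \in \mathfrak n$ satisfy $[Y,X]=Z$ and $[Y,Z]=0$, then $\exp Z$ is negligible.
\end{enumerate}
\end{lem}
\begin{proof}
(i) With $\varphi'=\varphi(\,\cdot\,h')$, we have
\[
  \varphi(d^nhh')-\varphi(d^n)=\big(\varphi'(d^nh)-\varphi'(d^n)\big)+\big(\varphi(d^nh')-\varphi(d^n)\big),
\]
and \eqref{eq:translate} bounds $\|\varphi'\|_{\cB}$.

(ii) Since $d^n\exp(Y)=\exp(e^{-n}Y)d^n$, we have $|\varphi(d^n\exp Y)-\varphi(d^n)| \leq e^{-n}|Y|\Lip(\varphi)$.

(iii) As $\mathfrak n$ is nilpotent, the Baker--Campbell--Hausdorff formula expresses $\exp(\sigma X-sZ)\exp(sZ)$ as the exponential of a polynomial in $(\sigma,s)$ that vanishes for $\sigma=0$. So there is a polynomial map $P \colon \bbR^2 \to \mathfrak n$, of degree at most $m$ say, with
\begin{equation} \label{eq:bch}
  \exp(\sigma X-sZ)\exp(sZ)=\exp(\sigma P(\sigma,s)) \qquad (\sigma,s \in \bbR).
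\end{equation}
Given $n \geq 0$, put
\[
  N=e^{n/(m+3)}, \qquad \varepsilon=N^{-m-1}, \qquad R=N^{m+2},
\]
so that $\varepsilon R=N$ and $e^{-n}R=1/N$. We apply Lemma \ref{lem:hoelder} to $\varphi \in \cB$ and the maps
\[
  u(a,b)=d^n\exp(\varepsilon aX-NbZ), \qquad v(x,y)=\exp(RxY)\exp(NyZ).
\]
Let $a,b,x \in [0,1]$, and put $s=N(ax+b) \in [0,2N]$. The map $\Ad(\exp(-RxY))$ fixes $Z$ and sends $X$ to $X-RxZ$. It therefore sends $\varepsilon aX-NbZ$ to $\varepsilon aX-sZ$. Moving $\exp(RxY)$ to the left and using \eqref{eq:bch}, we obtain
\begin{align*}
  u(a,b)\,v(x,ax+b+t) &= d^n\exp(RxY)\exp(\varepsilon aX-sZ)\exp(sZ)\exp(NtZ) \\
    &= \exp(V)\,d^n\exp(W)\exp(NtZ),
\end{align*}
where $V=xY/N$ and $W=\varepsilon aP(\varepsilon a,s)$.

From here on, $C$ denotes constants independent of $n$, $\varphi$, $a$, $b$ and $x$. We have $|V| \leq C/N$ and $|W| \leq C\varepsilon N^m=C/N$. Take $t=0$ and $t=1/N$, and use the Lipschitz bounds for $\varphi$ and for $\varphi(\,\cdot\,\exp Z)$, the latter from \eqref{eq:translate}. This gives
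\[
  |\Phi(0)-\varphi(d^n)| \leq \frac CN\|\varphi\|_{\cB}, \qquad |\Phi(1/N)-\varphi(d^n\exp Z)| \leq \frac CN\|\varphi\|_{\cB}.
\]
By Lemma \ref{lem:hoelder}, $|\Phi(1/N)-\Phi(0)| \leq C_pN^{-\theta}\|\varphi\|_{\cB}$. Altogether,
\[
  |\varphi(d^n\exp Z)-\varphi(d^n)| \leq Ce^{-\theta n/(m+3)}\|\varphi\|_{\cB}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:limit}]
Let $\{i,j\}=\{1,2\}$ and $t \in \bbR$. By Lemma \ref{lem:negligible}(ii), $\exp(tF_i)$ is negligible. Next, put
\[
  Y=F_j, \qquad Z=tE_i, \qquad X=-\alpha_i(H_j)^{-1}[E_j,Z].
\]
By \eqref{eq:roots}, $X$ is well defined and $[Y,Z]=0$. The Jacobi identity gives $[F_j,[E_j,Z]]=-[H_j,Z]=-\alpha_i(H_j)Z$, that is, $[Y,X]=Z$. By Lemma \ref{lem:negligible}(iii), $\exp(tE_i)$ is negligible too. Finally,
\[
  \exp(tH_i)=\exp\big((e^{-2t}-e^{-t})F_i\big)\exp(e^tE_i)\exp\big((1-e^{-t})F_i\big)\exp(-E_i).
\]
In $\SL(2,\bbR)$, this identity is checked by multiplying the four matrices. In the universal cover of $\SL(2,\bbR)$, both sides are continuous in $t$ and trivial at $t=0$, so the identity holds there as well, and hence in $G$.

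By Lemma \ref{lem:negligible}(i), the element $d=\exp(t_1H_1)\exp(t_2H_2)$ is negligible. In other words, $|\varphi(d^{n+1})-\varphi(d^n)| \leq Ce^{-cn}\|\varphi\|_{\cB}$ for all $\varphi \in \cB$ and $n \geq 0$. Summing the geometric series proves the proposition.
\end{proof}

The range of $p$ in Theorem \ref{thm:group} is the largest one valid for all groups of higher rank: according to a recent preprint of Lai and Liu \cite[Theorem 1.1]{lailiu}, $\SL(3,\bbR)$ has the $\apschur$ for $\frac43 \leq p \leq 4$.

\section{Noncommutative $L^p$-spaces without the OAP} \label{sec:lattice}
Theorem \ref{thm:transfer} does not cover $p=1$ and $p=\infty$. For these two values only, we need a standard fact in the spirit of \cite[Section 2]{haagerupkraus}, whose proof we recall. The space $M_0A(\Gamma)$ of completely bounded Fourier multipliers on a countable group $\Gamma$ is the dual of the completion $Q(\Gamma)$ of $\ell^1(\Gamma)$ in the norm induced by the natural pairing. The AP means that $1$ lies in the weak* closure of $A(\Gamma)$ in $M_0A(\Gamma)$.
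\begin{lem} \label{lem:endpoints}
If $L^1(L(\Gamma))$ or $L(\Gamma)$ has the OAP, then $\Gamma$ has the AP.
\end{lem}
\begin{proof}
Write $M=L(\Gamma)$, with canonical unitaries $\lambda_g$. The space $L^1(M)$ is the predual $M_*$, up to passing to the opposite operator space, which does not affect the OAP. We use two known results. First, if one of two operator spaces has the OAP, then the canonical map from their operator space projective tensor product to their minimal tensor product is injective \cite[Section 11.2]{effrosruan}. Second, for $T \in CB(M,M)=(M \widehat\otimes M_*)^*$, the function $\varphi_T(g)=\tau(\lambda_g^*T(\lambda_g))$ has norm at most $\|T\|_{cb}$ in $M_0A(\Gamma)$ \cite[Section 2]{haagerup}.

By the second result, $\delta_g \mapsto \lambda_g \otimes \tau(\lambda_g^*\,\cdot\,)$ extends to a contraction $\iota \colon Q(\Gamma) \to M \widehat\otimes M_*$ with $\langle\iota(w),T\rangle=\langle w,\varphi_T\rangle$. Suppose that $w \in Q(\Gamma)$ annihilates $A(\Gamma)$. If $T$ has rank one, then $\varphi_T \in \ell^2(\Gamma) \subset A(\Gamma)$, so $\langle\iota(w),T\rangle=0$. Thus $\iota(w)$ maps to zero in $M \otimes_{\min} M_*$, and the first result gives $\iota(w)=0$. Hence $\langle w,1\rangle=\langle\iota(w),\id_M\rangle=0$. The Hahn--Banach theorem now yields the AP.
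\end{proof}

\begin{thm} \label{thm:lattice}
Let $\Gamma$ be a lattice in a connected simple Lie group of real rank at least two. Then $L^p(L(\Gamma))$ has neither the OAP nor the CBAP for any $p \in [1,\frac43) \cup (4,\infty]$.
\end{thm}
\begin{proof}
By Theorems \ref{thm:group} and \ref{thm:transfer}, the space $L^p(L(\Gamma))$ fails the OAP for $p \in (1,\frac43) \cup (4,\infty)$, and $\Gamma$ fails the AP. By Lemma \ref{lem:endpoints}, the OAP also fails for $p=1$ and $p=\infty$. The CBAP implies the OAP, so it fails as well.
\end{proof}

\end{document}
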